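# Exact Asymptotics of Heteroepitaxial Island Sizes in Rate Equation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The rate equations for submonolayer growth, with capture rates $\propto s^p$ and strain-enhanced detachment rates $\propto s^\nu$, are analyzed rigorously at large coverage $\Theta$ for all $0\le p<1$ and $\nu\ge0$. No scaling form is assumed. When $\nu<p$, the predicted exponent $z=1/(1-\nu)$ of the average island size holds only up to $\nu=2p/3$. Beyond that point dimers outnumber all other islands, and $z=(1+2p-3\nu)/(1-\nu)$ *decreases* with misfit. When $\nu=p$, the size distribution converges to an explicit scaling function that depends continuously on the deposition flux. When $\nu>p$, it becomes a narrow Gaussian with mean $\ln\Theta/(\nu-p)$, and the adatom density grows without bound.

&nbsp;

A strained island relaxes mainly at its rim, so lattice misfit makes it easier for an atom to leave a large island than a small one. This shapes the island size distribution well before the first layer is complete. Ratsch, Zangwill and Šmilauer [1] simulated the effect and compared their data with mean-field equations in which the capture and detachment rates are powers of the island size. Their exponents for these equations, like those of Blackman and Marshall [2], rest on formal scaling arguments. Later work has supplied formal similarity solutions for size-independent rates [3], proofs for size-independent capture without detachment [4], and analyses of variants in which material is removed [5]. To our knowledge, the equations of Ref. [1] have had no rigorous asymptotic treatment. We give one here, and find that the predicted phase diagram needs correction.

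Let $N_s$ be the density of islands of $s$ atoms and $u=N_1$ the adatom density. With a dot for $d/d\Theta$, the equations are

$$\dot u=1-J_1-\sum_{s\ge1}J_s,\qquad \dot N_s=J_{s-1}-J_s\quad(s\ge2), \tag{1}$$

$$J_s=Ku\,s^pN_s-\gamma(s+1)^\nu N_{s+1}. \tag{2}$$

We allow any $K,\gamma>0$, $0\le p<1$ and $\nu\ge0$, and start from a bare substrate [6]. The moments are $M_n=\sum_{s\ge1}s^nN_s$, with $M_1=\Theta$. The island density is $N=\sum_{s\ge2}N_s$, and the average size is $\langle s\rangle=(\Theta-u)/N$. The usual hypothesis is

$$N_s\sim\frac{\Theta}{\langle s\rangle^2}\,g\!\left(\frac{s}{\langle s\rangle}\right),\qquad \langle s\rangle\sim\Theta^z,\qquad u\sim\Theta^{-r}. \tag{3}$$

It leads to $z=1/(1-\nu)$ and $r=z(p-\nu)$ for $\nu<p$, to $z=1/(2-p)$ and $r=0$ for $\nu=p$, and to $r=z=0$ for $\nu>p$ [1,2].

We prove the following three statements as $\Theta\to\infty$. Throughout, $C$ and $c$ are positive constants independent of $\Theta$ and $s$, and $\simeq$ means that the ratio tends to one.

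*(i) Let $\nu<p$, $z_0=1/(1-\nu)$ and $r=z_0(p-\nu)$. Then*

$$u=\Theta^{-r+o(1)},\qquad M_n=\Theta^{1+(n-1)z_0+o(1)}\quad(n\ge p),\qquad \langle s\rangle=\Theta^{z+o(1)}, \tag{4}$$

*where*

$$z=\min(z_0,\,1+2r)=\begin{cases}1/(1-\nu), & \nu\le 2p/3,\\ (1+2p-3\nu)/(1-\nu), & 2p/3<\nu<p.\end{cases} \tag{5}$$

*In the second range $N_2/N\to1$. For $\nu>0$, each factor $\Theta^{o(1)}$ lies between two fixed powers of $\ln\Theta$.*

*(ii) Let $\nu=p$, $q=2-p$, $u_c=\gamma/K$ and $L=(q^2\gamma\Theta)^{1/q}$. Define*

$$\psi_\mu(x)=\frac{e^{\mu x-x^q}}{Z(\mu)},\qquad Z(\mu)=\int_0^\infty e^{\mu x-x^q}dx,\qquad \Psi(x)=\int_x^\infty\psi_\mu , \tag{6}$$

*where $\mu$ is the unique real root of*

$$q\int_0^\infty x^q\psi_\mu(x)\,dx=K/\gamma^2 . \tag{7}$$

*Then $u\to u_c$ and, for every $n\ge0$,*

$$\sum_s s^n\left|N_s-u_c\,s^{-p}\,\Psi(s/L)\right|=o(L^{n+1-p}). \tag{8}$$

*Thus (3) holds with $\langle s\rangle\simeq\kappa L$ and $g(x)\propto x^{-p}\Psi(\kappa x)$, where $\kappa=\int x^{1-p}\Psi\big/\int x^{-p}\Psi$.*

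*(iii) Let $\alpha=\nu-p>0$, and define $\sigma(\Theta)$ by*

$$\bar N_s=\frac{\gamma}{K}\,s^{-p}\left(\frac{\sigma^s}{s!}\right)^{\alpha},\qquad \sum_s s\bar N_s=\Theta . \tag{9}$$

*Then*

$$\sum_s|N_s-\bar N_s|\le C(\ln\Theta)^{-1/2-\alpha}\sum_s\bar N_s . \tag{10}$$

*The size distribution is asymptotically Gaussian with mean $\sigma$ and variance $\sigma/\alpha$, and*

$$\langle s\rangle\simeq\sigma\simeq\frac{\ln\Theta}{\nu-p},\qquad u\simeq\frac{\gamma}{K}\left(\frac{\ln\Theta}{\nu-p}\right)^{\nu-p}. \tag{11}$$

A few exact relations serve all three cases. For any sequence $\phi_s$ of polynomial growth,

$$\frac{d}{d\Theta}\sum_s\phi_sN_s=\phi_1+\sum_s(\phi_{s+1}-\phi_s-\phi_1)J_s . \tag{12}$$

The adatom equation reads

$$\dot u=1-Ku(M_p+u)+\gamma(M_\nu-u+2^\nu N_2), \tag{13}$$

so that

$$1-2KuM_p\le\dot u\le1-KuM_p+2\gamma M_\nu . \tag{14}$$

With $w_s=s^pN_s$ and $\delta=p-\nu$, the island equations become

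$$s^{-p}\dot w_s=Ku\,(w_{s-1}-w_s)-\gamma\left[s^{-\delta}w_s-(s+1)^{-\delta}w_{s+1}\right]\qquad(s\ge2). \tag{15}$$

We regard (15) as a linear system with a given coefficient $u(\Theta)$ and boundary value $w_1$. If $e_s$ is a subsolution, meaning that it obeys (15) with $\le$, then so is its positive part $(e_s)_+$. If also $e_1\le0$ and $(e_s)_+$ decays rapidly, summation over $s$ shows that $\sum_{s\ge2}s^{-p}(e_s)_+$ cannot increase. This gives a comparison principle, on the half line or on a finite range of sizes.

For $\nu\le p$ we have $M_\nu\le M_p$, so (14) gives $\dot u\le1-(Ku-2\gamma)u$ whenever $Ku\ge2\gamma$. Hence $u$ is bounded by a constant $U$, and this constant is a supersolution of (15). Together with (12), this yields

$$w_s\le U,\qquad |\dot M_p|\le1+CM_p\qquad(\nu\le p). \tag{16}$$

Consider first the case $\nu<p$. Note that $r=1+(p-1)z_0$ and that $r\le p$, with equality only at $\nu=0$. The following fact will be used twice.

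*Suppose that $M_\nu\le\ell M_p^{1-b}$ at all coverages, where $0<b\le1$ and $\ell=C\ln^k(3+\Theta)\ge1$ with $k\ge0$. Then, for large $\Theta$ and any $\rho$ with $0<\rho\le br$ and $\rho<p$,*

$$u\le C\ell M_p^{-b},\qquad M_p\ge c\,\Theta^{\rho}/\ell . \tag{17}$$

For the first inequality, put $y=uM_p^b$. When $M_p\ge1$, (14) and (16) give

$$\dot y\le M_p(1+2\gamma\ell-Ky)+Cy.$$

Since $u\le U$, a large value of $y$ forces a large value of $M_p$. Thus $\dot y<0$ whenever $y/\ell$ exceeds a suitable constant, and $y\le C\ell$ follows.

For the second inequality, put $Y=M_{2-p}$. The Schwarz inequality gives $M_p\ge\Theta^2/Y$, so it suffices to show that $Y\le C\ell\,\Theta^{2-\rho}$. Because $0\le(s+1)^{2-p}-s^{2-p}-1\le(2-p)s^{1-p}$, we obtain from (12)

$$\dot Y\le1+(2-p)Ku\Theta . \tag{18}$$

Fix a small $\eta>0$ and work on $T\le\Theta\le2T$ with $T$ large. Let $A$ be the least integer with $2\gamma TA^{\nu-1}\le\eta$, so that $A\le CT^{z_0}$, and let $B=\sum_s(s-A)_+N_s$. By (12) and the Schwarz inequality,

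$$\dot B+\eta\ge Ku\sum_{s\ge A}s^pN_s\ge KuB^2/Y .$$

We use this to bound $u$ when $B>(1-\eta)\Theta$. In the opposite case,

$$\eta\Theta\le\sum_s\min(s,A)N_s\le A^{1-p}M_p,$$

so $M_p\ge cT^r$ and the first part of (17) gives $u\le C\ell T^{-\rho}$. With $\tilde B=\max\{B,(1-\eta)\Theta\}$, the two cases combine to give, almost everywhere,

$$\dot Y\le C\ell T^{1-\rho}+\frac{2-p}{1-\eta}\,\frac{\dot{\tilde B}+\eta}{\tilde B}\,Y . \tag{19}$$

The coefficient of $Y$ is nonnegative. Since $(1-\eta)\Theta\le\tilde B\le\Theta$, its integral over $[T,2T]$ is at most $(2-p)\ln2+O(\eta)$. Therefore

$$Y(\Theta)\le2^{2-p+O(\eta)}\left[Y(T)+C\ell T^{2-\rho}\right].$$

We choose $\eta$ so that the prefactor is less than $2^{2-\rho}$ and iterate over successive doublings of $T$. This proves (17).

To apply it, split $M_\nu=\sum s^{-\delta}w_s$ at $s=M_p$ and use $w_s\le U$. The result is $M_\nu\le CM_p^{1-\delta}$. Then (17), with $b=\delta$ and $\rho=\delta r$, gives

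$$u\le C\Theta^{-\delta^2r}. \tag{20}$$

This crude bound is enough to count the islands. Fix a large $\Theta$, let $t$ run over $[\Theta/2,\Theta]$, and let $\bar u$ be the maximum of $u$ there. Let $R$ be the largest even integer with $R^{1-\nu}\le\Theta/(\Lambda\ln\Theta)$, where $\Lambda$ is a large constant.

We separate the islands that reach size $R$ from those that do not. Let $w'_s=s^pN'_s$ solve (15) for $2\le s<R$, with $w'_1=u$, $w'_s=0$ for $s\ge R$, and $w'_s=w_s$ for $s<R$ at $t=\Theta/2$. By comparison, $0\le N'_s\le N_s$. The remainder $N''_s=N_s-N'_s$ obeys the island equations with no nucleation term and with a source $j=Kuw'_{R-1}$ at $s=R$. Hence

$$\sum_sN''_s\le\frac{\Theta}{R}+\int j\,dt,\qquad \frac{d}{dt}\sum_s(s-R/2)_+N''_s\ge\frac{jR}{2}-2\gamma\Theta R^{\nu-1}.$$

The last sum lies between $0$ and $\Theta$. Thus $\int j\,dt\le C(\Theta/R)\ln\Theta$, and

$$\sum_sN''_s\le C\,\Theta^{1-z_0}(\ln\Theta)^{1+z_0}. \tag{21}$$

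Two supersolutions control $N'_s$. Since $s^p[s^{-\delta}-(s+1)^{-\delta}]\ge\delta R^{\nu-1}/4$ for $s<R$, one is the size-independent function

$$W(t)=U\exp\left[-\tfrac14\gamma\delta R^{\nu-1}(t-\Theta/2)\right].$$

The other is the stationary sequence

$$\bar w_1=\bar u,\qquad \bar w_s=\bar w_{s-1}\min(1,\,K\bar us^{\delta}/\gamma).$$

Indeed, $\bar w_s$ is nonincreasing, so the right side of (15) is at most $\bar J_{s-1}-\bar J_s$, where $\bar J_s=\bar w_s[K\bar u-\gamma(s+1)^{-\delta}]_+$. This current vanishes until $\bar w_s$ becomes constant, and increases thereafter.

It follows that $w'_s\le W+\bar w_s$. For large $\Lambda$ we have $RW(\Theta)\le\Theta^{1-z_0}$. Also $\bar w_s\le C_k\bar u^k$ for $s\ge k$, and by (20) we can fix $k$ so that $R\bar u^k\le\bar u^3$. Finally, Hölder's inequality gives $\sum s^nN''_s\le\Theta^n(\sum N''_s)^{1-n}$. Consequently, for $0\le n\le p$ and $i=1,2,3$,

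$$\sum_{s\ge i}s^nN_s\le C\bar u^{\,i}+C\,\Theta^{1+(n-1)z_0}(\ln\Theta)^{1+z_0}. \tag{22}$$

Statement (i) now follows. At $n=\nu$, (22) gives $M_\nu\le C(\ln\Theta)^{1+z_0}$. We may therefore use (17) again, with $b=1$ and $\rho=r$ (or any $\rho<r$ if $\nu=0$). At $n=p$, (22) gives the matching upper bound on $M_p$. Thus $M_p=\Theta^{r+o(1)}$ and $u\le\Theta^{-r+o(1)}$. Integration of the left inequality in (14) over $[\Theta/2,\Theta]$ gives the reverse bound on $u$.

For $n\ge2$, put $a=(1-p)/(n-1)$. Equation (12) and Hölder's inequality give

$$\dot M_n\le1+CuM_{n+p-1}\le1+Cu\,\Theta^aM_n^{1-a}.$$

Since $1-r=(1-p)z_0$, this integrates to the upper bound in (4). The convexity of $\ln M_n$ in $n$, together with $M_1=\Theta$, supplies the remaining upper bounds and all the lower bounds for $n\ge p$.

Lastly, $N\ge(\Theta-u)^2/M_2=\Theta^{1-z_0+o(1)}$, while $\dot N_2\ge Ku^2-CN_2$ gives $N_2\ge\Theta^{-2r+o(1)}$. These two bounds match (22) at $n=0$, $i=2$, which proves (5). The choice $i=3$ shows that $N_2/N\to1$ when $2r<z_0-1$, that is, when $\nu>2p/3$. For $\nu>0$, only powers of $\ln\Theta$ were lost at each step.

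We turn next to the marginal case $\nu=p$. Put $\lambda=Ku-\gamma$ and $\beta=K/\gamma^2-1>-1$. The left side of (7) increases strictly from $0$ to $\infty$ with $\mu$, its derivative being $q$ times the covariance of $x$ and $x^q$. So the root is unique. An integration by parts shows that, for any $\mu'$,

$$q\int x^q\psi_{\mu'}=1+\mu'\int x\psi_{\mu'}. \tag{23}$$

Equation (13) now reads

$$\dot u=1-\gamma u-Ku^2+\gamma w_2-\lambda M_p . \tag{24}$$

Our first task is to show that $w_s\to u_c$ for every $s$. Recall that a bounded $C^1$ function approaches its lower limit, and also its upper limit, along a sequence on which its derivative tends to zero. Let $l_s=\liminf w_s$, $d_s=l_s-l_{s+1}$ and $\theta=\min(1,l_1/u_c)$. Then (15) shows that $d_{s-1}\ge0$ implies $d_s\ge\theta d_{s-1}$. If $d_s>0$, summation gives $l_s\ge d_s\sum_{k\ge0}\theta^k$. Hence $l_{s+1}\ge\theta l_s$ in every case.

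Suppose that $\theta<1$. Then $\liminf M_p\ge l_1/(1-\theta)$. Along a sequence with $u\to l_1$ and $\dot u\to0$, (24) gives

$$0\ge1-\gamma l_1-\gamma\theta l_1+\gamma\theta l_1+\gamma l_1=1,$$

which is impossible. Therefore $l_s\ge u_c$ for all $s$, and $M_p\to\infty$. Equation (24) then rules out $\limsup u>u_c$. By (15), the upper limits of the $w_s$ form a bounded convex sequence, which cannot increase. So $w_s\to u_c$.

The product $y=\lambda M_p$ now obeys $\dot y=KM_p[\beta\gamma u_c+o(1)-y]+O(|y|)$, by (16) and (24). Hence

$$\lambda M_p\to\beta\gamma u_c . \tag{25}$$

To bound $M_p$ from below, fix $0<\epsilon<1/3$ with $\beta>-1+3\epsilon$ and set

$$v_s=u_c\left(e^{-(s-1)/\xi}-\eta\right)_+ ,$$

with $\eta$ so small that $\sum v_s\ge(1-\epsilon)u_c\xi$ for all $\xi$. Start with $\xi=2/\epsilon$ at a coverage so large that $w_s\ge v_s$ there, and that $u\ge v_1$ and $\lambda M_p\ge-(1-3\epsilon)\gamma u_c$ from then on.

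As long as $M_p\ge(1-2\epsilon)u_c\xi$, we have $\lambda\ge-(1-\epsilon)\gamma/\xi$. The right side of (15), evaluated on $e^{-(s-1)/\xi}$, is then that exponential multiplied by

$$(1-e^{-1/\xi})(Kue^{1/\xi}-\gamma)\ge\frac{\gamma\epsilon}{4\xi^2}.$$

Where $v_s>0$, the corresponding factor on the left side is at most $[\xi\ln(1/\eta)]^{1-p}\dot\xi/\xi^2$. Thus $v_s$ is a subsolution if $\dot\xi=c\,\xi^{p-1}$ with $c$ small. Comparison gives $M_p\ge(1-\epsilon)u_c\xi$, so the proviso never fails. We conclude that

$$M_p\ge cL,\qquad|\lambda|\le C/L . \tag{26}$$

It is convenient to represent the profile by a random walk $X$ on the positive integers. The walk starts at $1$. For $s\ge2$, it steps from $s-1$ to $s$ at rate $Kus^p$ and from $s$ to $s-1$ at rate $\gamma s^p$. Let $f_s$ be its distribution, $P_s=\sum_{k\ge s}f_k$ its tail, and $m=\mathbb EX$. Then

$$\dot P_s=j_s\equiv s^p(Kuf_{s-1}-\gamma f_s),$$

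so $P_s$ solves (15) with $P_1=1$. In particular $w_s\le UP_s$.

For $k\ge2$, the derivative of $\mathbb EX^k$ is at most $C|\lambda|\,\mathbb EX^{k+p-1}+C\,\mathbb EX^{k+p-2}$. By Jensen's inequality and (26), $G=(\mathbb EX^k)^{1/k}$ obeys $\dot G\le C(G^p/L+G^{p-1})$. A large multiple of $L$ satisfies the reverse inequality, since $p<1$. Hence

$$\mathbb EX^k\le C_kL^k . \tag{27}$$

The difference $e_s=w_s-u_cP_s$ solves (15) with $e_1\to0$, and constants also solve (15). So, for each $\epsilon>0$, the sum $\sum_{s\ge2}s^{-p}(|e_s|-\epsilon)_+$ is eventually nonincreasing. This controls $e_s$ up to any fixed multiple of $L$, and (27) controls the rest:

$$\sum_ss^{n-p}|w_s-u_cP_s|=o(L^{n+1-p})\qquad(n\ge0). \tag{28}$$

The choices $n=p$ and $n=1$, combined with (25)–(27), give

$$cL\le m\le CL,\qquad\lambda m\to\beta\gamma,\qquad q\,\mathbb E(X/L)^q\to1+\beta . \tag{29}$$

To find the limit of $f_s$ we adapt the entropy method for diffusion equations [7], adding a term that accounts for the feedback of the adatoms. Define

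$$S=-\sum_sf_s\ln(Lf_s)+\beta\ln(m/L).$$

With $a_s=\sqrt{Kuf_{s-1}}$ and $b_s=\sqrt{\gamma f_s}$, and sums over $s\ge2$, differentiation gives

$$\dot S=D-\frac{1+\beta}{q\Theta}+\left[\frac\beta m-\ln\frac u{u_c}\right]\dot m,\qquad D=\sum j_s\ln\frac{a_s^2}{b_s^2}\ge4\sum s^p(a_s-b_s)^2 . \tag{30}$$

The bracket is $o(1/L)$ by (29). The Schwarz inequality gives $|\dot m|=|\sum j_s|\le C\sqrt{DL^p}$. So the last term of $\dot S$ is $o(D+1/\Theta)$.

Now expand the square in

$$I=\sum s^p\left[2(a_s-b_s)-\frac{s^{1-p}}{2q\gamma\Theta}(a_s+b_s)\right]^2 .$$

The first term is at most $D$. The cross term equals $-2(\lambda m+Ku+\gamma f_1)/(q\gamma\Theta)$, which is at most $-2[1+\beta+o(1)]/(q\Theta)$. By (29), the last term is at most $[1+\beta+o(1)]/(q\Theta)$. Inserting these bounds in (30), we obtain

$$\frac{dS}{d\ln\Theta}\ge\tfrac12\,\Theta I-o(1). \tag{31}$$

Suppose that $\Theta I\to0$ along some sequence $\Theta\to\infty$. Write $x_s=s/L$, $\chi_s=\sqrt{Lf_s}$ and $\sqrt{u/u_c}=1+\mu'/(2L)$, where $\mu'$ is bounded by (26). Then

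$$q^2\Theta I=\frac1L\sum x_s^p\left\{2L(\chi_{s-1}-\chi_s)+\mu'\chi_{s-1}-\frac q2x_s^{1-p}\left[\Big(1+\frac{\mu'}{2L}\Big)\chi_{s-1}+\chi_s\right]\right\}^2 .$$

Let $\chi(x)$ interpolate linearly between the values $\chi_s$ placed at the points $x_{s-1}$. The last formula and (27) bound $\int x^p\chi'^2$, and $\int\chi^2\le1$. Since $x^{-p}$ is locally integrable, these functions are uniformly bounded and equicontinuous on $[0,\infty)$.

Along a subsequence, therefore, $\mu'$ converges, $\chi$ converges locally uniformly, and $\chi'$ converges weakly on compact subsets of $x>0$. The limit satisfies $2\chi'=(\mu'-qx^{1-p})\chi$. By (27) and (29), it also has $\int\chi^2=1$ and $q\int x^q\chi^2=1+\beta$. Hence $\mu'=\mu$ and $\chi^2=\psi_\mu$. The tail of the entropy is controlled by (27), because $y|\ln y|\le C(1+x)y+Ce^{-x/2}$ for bounded $y$. Along the sequence, then,

$$S\to S^*=-\int\psi_\mu\ln\psi_\mu+\beta\ln x^*,\qquad x^*=\int x\psi_\mu .$$

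It follows that, for each $\epsilon>0$, the right side of (31) exceeds a positive constant at all large coverages where $S\le S^*-\epsilon$. Thus $\liminf S\ge S^*$.

To finish, put $\bar x=m/L$. For bounded $\mu'$, the relative entropy of $f_s$ with respect to the probability distribution proportional to $\psi_{\mu'}(s/L)$ equals

$$\Gamma(\mu',\bar x)-S+o(1),\qquad\Gamma(\mu',\bar x)=\beta\ln\bar x-\mu'\bar x+\ln Z(\mu')+\frac{1+\beta}q . \tag{32}$$

This quantity is nonnegative. Moreover $\Gamma(\mu,x^*)=S^*$, and $\mu x^*=\beta$ by (23).

If $\beta\ge0$, take $\mu'=\mu$. Concavity in $\bar x$ gives $\Gamma(\mu,\bar x)\le S^*$. If $\beta<0$, take $\mu'=\beta/\bar x$. By (23), the derivative of $\Gamma(\mu',\beta/\mu')$ is $(q\int x^q\psi_{\mu'}-1-\beta)/\mu'$, so this function has its strict maximum over $\mu'<0$ at $\mu$.

In both cases $\mu'\to\mu$ and the relative entropy tends to zero. Pinsker's inequality then gives $P_s-\Psi(s/L)\to0$ uniformly in $s$. With (27) and (28), this proves (8).

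There remains the case $\nu>p$. The sequence (9) is the equilibrium state, with all $J_s=0$, whose adatom density is $v=(\gamma/K)\sigma^\alpha$. Stirling's formula shows that it is asymptotically Gaussian with mean $\sigma$ and variance $\sigma/\alpha$. It also shows that all but a fraction $O(e^{-c\sigma})$ of its atoms lie in the window $\sigma/2\le s\le2\sigma$, and that

$$\Theta\simeq\sigma\sum_s\bar N_s\simeq\frac{\gamma}{K\sqrt\alpha}\,\sigma^{1-p}(2\pi\sigma)^{(1-\alpha)/2}e^{\alpha\sigma}.$$

In particular $\sigma\simeq\alpha^{-1}\ln\Theta$.

We must show that the driven system keeps up with this moving equilibrium. For this we use the free energy of Ball, Carr and Penrose [8],

$$H=\sum_s\left[N_s\ln(N_s/\bar N_s)-N_s+\bar N_s\right].$$

The variation of $\bar N_s$ does not contribute to $\dot H$, because $N_s$ and $\bar N_s$ have the same first moment. Put $x=\ln(u/v)$ and $N_s=\bar N_se^{sx}h_s^2$ with $h_s>0$, so that $h_1=1$. Equation (12) and the elementary inequality used in (30) give

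$$\dot H\le x-4\gamma v\sum_s\left(\frac{\sigma^s}{s!}\right)^\alpha e^{(s+1)x}(h_s-h_{s+1})^2 . \tag{33}$$

We claim that $\dot H\le C\sigma^{-2-2\alpha}$ for large $\sigma$. Only $x\ge\sigma^{-2-2\alpha}$ needs attention. Since $\sum s\bar N_se^{sx}h_s^2=\Theta$, some size $k$ in the window has $h_k^2\le e^{-\sigma x/2}[1+O(e^{-c\sigma})]$. Hence $h_k\le e^{-\sigma x/8}$.

As in nucleation theory [9], the sum in (33) is the power dissipated by resistors in series. For $s\le2\sigma$ we have $s!/\sigma^s\le\sigma^{-1}s^{3/2}(2/e)^{s-1}$, so $\sum_{s<k}(s!/\sigma^s)^\alpha\le C\sigma^{-\alpha}$. The Schwarz inequality, applied to $1-h_k=\sum_{s<k}(h_s-h_{s+1})$, now gives

$$\dot H\le x-c\,\sigma^{2\alpha}e^{2x}\min(1,\sigma x)^2\le C\sigma^{-2-2\alpha},$$

as claimed.

Integration yields $H\le C\Theta\sigma^{-2-2\alpha}$. Because $H\ge\sum(\sqrt{N_s}-\sqrt{\bar N_s})^2$, we have

$$\sum|N_s-\bar N_s|\le H+2\Big(H\sum\bar N_s\Big)^{1/2}.$$

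This proves (10), the Gaussian limit and the first part of (11).

For the adatoms we need the moments that appear in (13). By (10), $\sum_{s\le2\sigma}s^nN_s\simeq\Theta\sigma^{n-1}$ for every $n\ge0$, and so sizes above $2\sigma$ hold $o(\Theta)$ atoms. When $\nu\le1$, it follows at once that

$$M_p\simeq\Theta\sigma^{p-1},\qquad M_\nu\simeq\Theta\sigma^{\nu-1}. \tag{34}$$

When $\nu>1$, the second relation needs a tail estimate. Let $\Sigma$ be the larger of $\sigma$ and $\max_{[0,\Theta]}u^{1/\alpha}$, and put $k=2\nu$. Detachment dominates in (12) for $s\ge C\Sigma$, so on $[0,\Theta]$

$$\dot M_k\le\Sigma^{\nu-1}(C\Theta\Sigma^{k-1}-cM_k).$$

Thus $M_k\le C\Theta\Sigma^{k-1}$, and Hölder's inequality gives $\sum_{s>2\sigma}s^\nu N_s=o(\Theta\Sigma^{\nu-1})$. At a large coverage where $u$ attains its running maximum and $\Sigma>\sigma$, we have $\dot u\ge0$. Then (14) gives

$$\Sigma^{\nu-1}\le u\sigma^{p-1}\le C\sigma^{\nu-1}+o(\Sigma^{\nu-1}).$$

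Since $\sigma$ increases with $\Theta$, we conclude that $\Sigma\le C\sigma$ at all large coverages, and (34) holds again.

Finally, $u$ and $N_2$ are $o(\Theta/\sigma)$ by (10), so (13) becomes

$$\dot u=K\Theta\sigma^{p-1}\left\{[1+o(1)]\,v-[1+o(1)]\,u\right\}.$$

The relaxation rate diverges, while $\dot v/v=1/\sum s^2\bar N_s\le1/\Theta$. Hence $u\simeq v$, which completes the proof of (iii).

We can now compare with earlier work. The exponents $r$ and $z_0$ are those predicted in Ref. [1], and $z_0$ is of the Lifshitz–Slyozov type familiar from closed systems [10]. But $z_0$ describes the islands that hold the material. For $2p/3<\nu<p$, ripening depletes those islands faster than the dimer density decays. The ratio $M_2/M_1$ then exceeds $\langle s\rangle$ by a power of $\Theta$, so the relations $M_n\sim\Theta\langle s\rangle^{n-1}$ and $r=z(p-\nu)$ of Ref. [1] both fail. If adatoms are counted as islands, (4) gives $z=\min(z_0,1+r)$, and the failure begins at $\nu=p/2$. The gelation proposed for $\nu<p$ in Ref. [2] does not occur, in the sense that the fraction of atoms in islands larger than $\Theta^{z_0+\epsilon}$ tends to zero for every $\epsilon>0$.

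At $\nu=p$, the exponent $1/(2-p)$ is that of Blackman and Marshall [2]. Wattis [3] treated size-independent rates formally, and for $p=0$, where $\Psi$ is a complementary error function, we claim only the proof. Related diffusion equations in size space arise in exchange-driven growth [11]. Since $K$ and $\gamma$ both vary inversely with the deposition flux, the right side of (7) is proportional to that flux. The exponent is thus universal, but the scaling function is not.

For $\nu>p$, the values $r=z=0$ of Refs. [1,2] conceal the logarithms in (11), and $g$ degenerates to a delta function. Peaked stationary distributions are known for detachment rates that grow with size [12]. Equation (10) shows that continued deposition tracks such a state.

Compact islands have $p=1/2$, and Ref. [1] estimates $\nu\approx0.027f^2$ for a misfit of $f$ percent. The exponent $z$ then rises from $1$ to a maximum of $3/2$ at $f\approx3.5$, and falls back toward $1$ as $f$ approaches $4.3$. At $4\%$ misfit it is $1.24$ rather than $1.76$. Values strictly between $0$ and $1$ occur only at $\nu=p$. The steady decline of $z$ toward zero seen in the simulations therefore cannot be an asymptotic property of (1) and (2) for any $K$ and $\gamma$. This supports the conclusion that Ref. [1] drew from numerical integration.

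Two limitations should be noted. The results concern the rate equations, in which large coverage means $\sqrt K\,\Theta\to\infty$ at fixed $K/\gamma^2$, and a real film may coalesce before this regime is reached. Also, for $\nu<p$ we have determined the exponents but not the amplitudes. Whether the distribution of the large islands settles to a fixed shape in that regime is left open.

**References**

[1] C. Ratsch, A. Zangwill and P. Šmilauer, Surf. Sci. **314**, L937 (1994).

[2] J. A. Blackman and A. Marshall, J. Phys. A **27**, 725 (1994). We quote the conclusions of this paper as they are reported in Ref. [1].

[3] J. A. D. Wattis, J. Phys. A **37**, 7823 (2004).

[4] F. P. da Costa, H. J. van Roessel and J. A. D. Wattis, Markov Process. Relat. Fields **12**, 367 (2006); F. P. da Costa, J. T. Pinto and R. Sasportes, SIAM J. Math. Anal. **48**, 1109 (2016).

[5] B. Niethammer, R. L. Pego, A. Schlichting and J. J. L. Velázquez, arXiv:2102.06751; S. Loin, arXiv:2508.07884.

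[6] Our results hold for every nonnegative solution whose moments are all bounded on finite intervals of $\Theta$. The truncation method of Ref. [8] produces such a solution, since the truncated systems obey $\dot M_n\le1+C_n\Theta M_n$ uniformly for $n\ge1$. On compact subsets of $\Theta>0$, the $N_s$ decay faster than any power of $s$, while iteration of $\dot N_s\ge cN_{s-1}-Cs^{1+\nu}N_s$ bounds $|\ln N_s|$ by a power of $s$. The same holds for the probabilities $f_s$. This justifies the termwise differentiation of all moments and entropies in the text. We use the power-law rates down to the dimer, whereas Ref. [1] exempts the very smallest islands.

[7] G. Toscani, Rend. Mat. Appl. **16**, 329 (1996).

[8] J. M. Ball, J. Carr and O. Penrose, Commun. Math. Phys. **104**, 657 (1986).

[9] R. Becker and W. Döring, Ann. Phys. (Leipzig) **24**, 719 (1935); O. Penrose, Commun. Math. Phys. **124**, 515 (1989).

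[10] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961). Rigorous coarsening bounds for the closed continuum model are given by J. G. Conlon, arXiv:0911.4935. Our bound on the product $uM_p^b$ parallels an argument of J. Calvo, E. Hingant and R. Yvinec, arXiv:2305.12560.

[11] P. L. Krapivsky, arXiv:1503.02112, gives a scaling analysis with input. C. Eichenberg and A. Schlichting, Commun. Partial Differ. Equ. **46**, 498 (2021), prove self-similarity without input.

[12] R. B. Stinchcombe and F. D. A. Aarão Reis, arXiv:0801.2182.
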